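\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\diff}{\mathrm{d}}

\title{A short proof of the Bai--Hsing conjecture\\ on broken samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the broken sample problem, one observes two i.i.d.\ samples of sizes $m\le n$ and must decide whether they are independent or paired through a hidden injection. For a fixed joint law and $m/n\to\alpha\in(0,1]$, this can be done with vanishing error exactly when the $\chi^2$-information is infinite, or $\alpha$ and the maximal correlation both equal one. This theorem of Jiao, Wu, and Xu settled a conjecture of Bai and Hsing. We give a short, self-contained proof of both directions. For infinite $\chi^2$-information, we cap the likelihood ratio of one pair at $n$, center it, sum it over all pairs, and apply Chebyshev's inequality. For impossibility, we use Parseval's identity and a geometric series. Both estimates hold for finite samples, and as a by-product they determine the detection threshold when $1\ll m\ll n$.
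\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A sample of pairs is \emph{broken} when its two coordinates are reported in separate lists and the pairing is lost. The model goes back to DeGroot, Feder, and Goel~\cite{DFG}, and it arises in record linkage and in the de-anonymization of databases~\cite{NS}. We consider the question of whether the two lists still reveal that they were once paired, in the formulation of~\cite{JWX}.

\begin{definition}[Broken sample detection]
Let $\sfP$ be a known probability measure on a product $\mathcal X\times\mathcal Y$ of arbitrary measurable spaces, with marginals $\sfP_X$ and $\sfP_Y$. For $1\le m\le n$, the data $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ are generated in one of two ways.
\begin{itemize}
\item[$\calH_0$:] All variables are independent, with $X_i\sim\sfP_X$ and $Y_j\sim\sfP_Y$.
\item[$\calH_1$:] An unobserved injection $\pi:[m]\to[n]$ is drawn uniformly. Given $\pi$, the pairs $(X_{\pi(j)},Y_j)$ have law $\sfP$, the unmatched $X_i$'s have law $\sfP_X$, and all of these are independent.
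\end{itemize}
Let $R_n$ be the smallest sum of Type-I and Type-II error probabilities attained by any test. \emph{Strong detection} is possible if $R_n\to0$ as $n\to\infty$.
\end{definition}

For $m=n$ and a fixed law on $\mathbb R^2$, Bai and Hsing~\cite{BH} showed that strong detection is impossible if the $\chi^2$-information $I$ is finite and the maximal correlation $\rho$ is less than one. (Both are defined in Section~\ref{sec:main}.) They conjectured that it is possible in every other case. Jiao, Wu, and Xu~\cite[Theorem~2]{JWX} proved the conjecture and extended the characterization to general spaces and proportional sample sizes.

In this paper we give a simpler proof of their theorem, restated as Theorem~\ref{thm:main}, with no added assumption. Table~\ref{tab:compare} compares the two arguments. The main change concerns the case $I=\infty$, which is the substance of the conjecture. The likelihood ratio then need not have a spectral decomposition, and may not even exist as a density. The proof in~\cite{JWX} therefore discretizes the space and passes to a Gaussian limit. We instead truncate the \emph{values} of the likelihood ratio at $n$. This gives one explicit statistic whose mean and variance already prove the result.

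\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|>{\raggedright\arraybackslash}p{7.2cm}|>{\raggedright\arraybackslash}p{4.4cm}|}
\hline
 & \textbf{Proof in \cite{JWX}} & \textbf{This paper}\\ \hline
Impossibility & 2-core and cycle decomposition, count of injections with a given 2-core, P\'olya's theorem, contour integration & Parseval's identity, geometric series\\ \hline
$I=\infty$ & Approximation by product partitions, SVD of the histogram covariance, multivariate CLT, Hellinger distance between Gaussians & Truncation at $n$, Chebyshev's inequality\\ \hline
$\alpha=\rho=1$ & Difference of two normalized sums, Berry--Esseen inequality & Same statistic, scalar CLT\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

\subsection{Notation}

We write $[n]\triangleq\{1,\dots,n\}$, $\alpha_n\triangleq m/n$, and $\sfQ\triangleq\sfP_X\otimes\sfP_Y$. Subscripts $\sfP$ and $\sfQ$ on $\E$ and $\var$ refer to a single pair $(X,Y)$. Subscripts $0$ and $1$ on $\Prob$, $\E$, and $\var$ refer to the full data under $\calH_0$ and $\calH_1$. A function of $X$ or of $Y$ is \emph{standardized} if it has mean zero and variance one.

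\subsection{Organization}

Section~\ref{sec:related} describes the earlier ideas on which we build, and Section~\ref{sec:main} states the results. Sections~\ref{sec:lower} and~\ref{sec:upper} contain the proof of Theorem~\ref{thm:main}. Section~\ref{sec:discussion} lists some remaining questions. The appendix proves the by-products for laws that depend on $n$; it is not needed for Theorem~\ref{thm:main}.

\section{Related work}
\label{sec:related}

\subsection{Second moment computations}

The impossibility proofs in~\cite{BH,PH,JWX} square the likelihood ratio and decompose a pair of matchings into cycles. Elimelech and Huleihel~\cite{EH} avoided cycles in the Gaussian model with $m=n$ by applying Parseval's identity in the Hermite basis. Section~\ref{sec:lower} is an adaptation of their method: the singular functions of an arbitrary law take the place of Hermite polynomials, and unequal sample sizes contribute a ratio of binomial coefficients. Related orthogonal expansions of permanents appear in the work of Harchaoui, Liu, and Pal~\cite{HLP} and of Han and Niles-Weed~\cite{HNW}.

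\subsection{Test statistics}

Summing a doubly centered kernel over all pairs is a classical construction from the theory of $U$-statistics~\cite{Hoeffding}. For broken samples, Paslev and Huleihel~\cite{PH} apply it to the log-likelihood ratio. The closest precedent for our test is~\cite[Theorem~4]{JWX}, which applies it to a finite-rank part of the likelihood ratio, and our variance bound follows the covariance pattern used there. That theorem assumes $I<\infty$ and a further moment condition. Our contribution is the choice of kernel, which removes both assumptions. The test we use when $\rho=1$ is essentially that of~\cite[Theorem~3]{JWX}, and its Gaussian version appears in~\cite{EH}.

\subsection{Unknown joint distribution}

Gong, Wu, and Xu~\cite{GWX} continue~\cite{JWX} in a different direction. They study shuffled linear regression, where $\sfP$ depends on a latent parameter. Here $\sfP$ is always known.

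\section{Main results}
\label{sec:main}

Let $p$ and $q=1-p$ be the densities of $\sfP$ and $\sfQ$ with respect to $\sfP+\sfQ$, and set
\[
L\triangleq p/q\in[0,\infty].
\]
If $\sfP\ll\sfQ$, then $L=\diff\sfP/\diff\sfQ$ and the \emph{$\chi^2$-information} is $I\triangleq\E_\sfQ(L-1)^2$. Otherwise $\sfP\{L=\infty\}>0$ and $I\triangleq\infty$. In both cases,
\begin{equation}
\label{eq:L}
\E_\sfP L=1+I,\qquad\text{and}\qquad \E_\sfQ[Lf]\le\E_\sfP f\quad\text{for all measurable } f\ge0.
\end{equation}
The \emph{maximal correlation} $\rho\in[0,1]$ is the supremum of $\E_\sfP[g(X)h(Y)]$ over standardized $g$ and $h$, with $\rho=0$ if there is no such pair.

\subsection{Impossibility results}

Suppose that $I<\infty$. We use the singular value decomposition of a square-integrable kernel~\cite[Sections~VI.5--VI.6]{RS}: there are finitely or countably many numbers $\lambda_k>0$, and orthonormal families $\{\phi_k\}\subset L_2(\sfP_X)$ and $\{\psi_k\}\subset L_2(\sfP_Y)$, such that
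\begin{equation}
\label{eq:svd}
L(x,y)-1=\sum_{k\ge1}\lambda_k\phi_k(x)\psi_k(y)\qquad\text{in }L_2(\sfQ).
\end{equation}
Since $L-1$ integrates to zero in each variable, all $\phi_k$ and $\psi_k$ have mean zero. Hence $\lambda_k=\E_\sfP[\phi_k(X)\psi_k(Y)]\le\rho$. Also $\sum_{k\ge1}\lambda_k^2=I$.

The likelihood ratio of the full data is
\begin{equation}
\label{eq:LR}
\bL\triangleq\frac{\diff\Prob_1}{\diff\Prob_0}=\E_\pi\prod_{j=1}^mL(X_{\pi(j)},Y_j).
\end{equation}
Below, $A$ ranges over finite multisets of indices $k\ge1$, including the empty one. Its size $|A|$ and the product $\lambda_A\triangleq\prod_{k\in A}\lambda_k$ both count multiplicities.

\begin{theorem}
\label{thm:moment}
If $I<\infty$, then
\begin{equation}
\label{eq:exact}
\E_0\bL^2=\sum_{|A|\le m}\frac{\binom m{|A|}}{\binom n{|A|}}\,\lambda_A^2.
\end{equation}
If in addition $\alpha_n\rho^2<1$, then
\begin{equation}
\label{eq:bound}
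\E_0\bL^2\le\prod_{k\ge1}\frac1{1-\alpha_n\lambda_k^2}\le\exp\left(\frac{\alpha_nI}{1-\alpha_n\rho^2}\right).
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor:impossible}
Let $\sfP$ be allowed to depend on $n$, and suppose that $\alpha_nI=O(1)$ and $\limsup\alpha_n\rho^2<1$. Then $\Prob_0(E_n)\to0$ implies $\Prob_1(E_n)\to0$ for any events $E_n$. In particular, strong detection is impossible.
\end{corollary}

\begin{remark}
Formula~\eqref{eq:exact} is another form of~\cite[Theorem~1]{JWX}. The product bound in~\cite[Corollary~1]{JWX} has an extra factor $1/(1-\alpha_n)$, coming from the constant function, so the case $\alpha_n\to1$ is treated there separately by a contour integral. This factor is absent from~\eqref{eq:bound}, which covers equal and unequal sample sizes together.
\end{remark}

\subsection{Test statistics and positive results}

The natural first-order statistic is $\sum_{i,j}(L(X_i,Y_j)-1)$, but its variance may be infinite. We therefore define
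\[
f\triangleq\min\{L,n\},\qquad J_n\triangleq\E_\sfP f,
\]
and center $f$ in each variable. With $u(x)\triangleq\int f(x,y)\,\sfP_Y(\diff y)$ and $v(y)\triangleq\int f(x,y)\,\sfP_X(\diff x)$, let
\begin{equation}
\label{eq:T}
K(x,y)\triangleq f(x,y)-u(x)-v(y)+\E_\sfQ f,\qquad T\triangleq\sum_{i=1}^n\sum_{j=1}^mK(X_i,Y_j).
\end{equation}
The cap is $n$ because about one pair in $n$ is matched. At this level, the matched pairs obey the same variance bound as the unmatched ones, up to a constant.

\subsubsection{Fixed distribution}

The main theorem is the following. It is stated in~\cite{JWX} for $m=\alpha n$.

\begin{theorem}[Jiao--Wu--Xu]
\label{thm:main}
Let $\sfP$ be fixed and let $m/n\to\alpha\in(0,1]$. Strong detection is possible if and only if
\[
I=\infty\qquad\text{or}\qquad\alpha=\rho=1.
\]
\end{theorem}

\subsubsection{General distribution}

We deduce the case $I=\infty$ from a bound that holds for every law and all sample sizes.

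\begin{theorem}
\label{thm:test}
If $J_n>1$ and $\tau\triangleq m(J_n-1)/2$, then
\[
\Prob_0\{T>\tau\}+\Prob_1\{T\le\tau\}\le\frac{48\,J_n}{\alpha_n(J_n-1)^2}.
\]
\end{theorem}

Thus $T$ achieves strong detection whenever $\alpha_nJ_n\to\infty$. Although Theorem~\ref{thm:main} does not require it, this condition is also necessary in wide generality.

\begin{theorem}
\label{thm:general}
Let $\sfP$ be allowed to depend on $n$. Suppose that $m\to\infty$ and $\limsup\alpha_n\rho^2<1$; the latter is automatic if $m=o(n)$. Then strong detection is possible if and only if $\alpha_nJ_n\to\infty$.
\end{theorem}

\subsection{Gaussian model}

For Gaussian pairs with $m=o(n)$, it is asked in~\cite[Remark~4]{JWX} whether $\alpha_nI\to\infty$ suffices for strong detection. Theorem~\ref{thm:general} shows that it does not.

\begin{corollary}
\label{cor:gauss}
Fix $d\ge1$, $\beta\in(0,1)$, and $\gamma>0$. Let $m=\lfloor n^\beta\rfloor$, $\sigma^2=n^{-\gamma}$, and $Y=\sqrt{1-\sigma^2}\,X+\sigma Z$, where $X$ and $Z$ are independent standard Gaussian vectors in $\mathbb R^d$. Strong detection is possible if $\gamma>2(1-\beta)/d$ and impossible if $\gamma<2(1-\beta)/d$.
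\end{corollary}

In this model $I=\sigma^{-2d}-1$, so $\alpha_nI\to\infty$ already for $\gamma>(1-\beta)/d$.

\section{Proof of lower bounds}
\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Put $\lambda_0=1$ and $\phi_0=\psi_0\equiv1$, so that~\eqref{eq:svd} reads $L(x,y)=\sum_{k\ge0}\lambda_k\phi_k(x)\psi_k(y)$. For words $a=(a_1,\dots,a_n)$ and $b=(b_1,\dots,b_m)$ whose letters are indices $k\geq 0$, the functions
\[
e_{a,b}\triangleq\prod_{i=1}^n\phi_{a_i}(X_i)\prod_{j=1}^m\psi_{b_j}(Y_j)
\]
are orthonormal under $\Prob_0$. Let $W_\ell(A)$ be the set of words of length $\ell$ whose nonzero letters form the multiset $A$. Its size is $\binom\ell{|A|}$ times the number of distinct orderings of $A$.

Fix $\pi$. The $m$ factors in~\eqref{eq:LR} involve disjoint sets of independent variables under $\Prob_0$, so their expansions can be multiplied out in $L_2(\Prob_0)$:
\[
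\prod_{j=1}^mL(X_{\pi(j)},Y_j)=\sum_{|A|\le m}\lambda_A\sum_{b\in W_m(A)}e_{\pi b,\,b}.
\]
Here $\pi b$ is the word of length $n$ with $b_j$ in position $\pi(j)$ and zeros elsewhere. For uniform $\pi$, the law of $\pi b$ is invariant under permuting positions, so it is uniform on $W_n(A)$. Averaging over $\pi$ gives
\[
\bL=\sum_{|A|\le m}\frac{\lambda_A}{|W_n(A)|}\sum_{a\in W_n(A)}\ \sum_{b\in W_m(A)}e_{a,b}.
\]
By Parseval's identity, $\E_0\bL^2=\sum_{|A|\le m}\lambda_A^2\,|W_m(A)|/|W_n(A)|$, which is~\eqref{eq:exact}.

For $s\le m$ we have $\binom ms/\binom ns=\prod_{i=0}^{s-1}\frac{m-i}{n-i}\le\alpha_n^s$. Summing over the multiplicity $t$ of each index $k$ in $A$, we obtain
\[
\E_0\bL^2\le\sum_A\alpha_n^{|A|}\lambda_A^2=\prod_{k\ge1}\sum_{t\ge0}(\alpha_n\lambda_k^2)^t=\prod_{k\ge1}\frac1{1-\alpha_n\lambda_k^2}.
\]
The last inequality in~\eqref{eq:bound} follows from $\frac1{1-x}\le\exp(\frac x{1-x})$, $\lambda_k\le\rho$, and $\sum_{k\ge1}\lambda_k^2=I$.
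\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:impossible}]
By~\eqref{eq:bound}, $\E_0\bL^2=O(1)$. By the Cauchy--Schwarz inequality, $\Prob_1(E_n)^2\le\Prob_0(E_n)\,\E_0\bL^2\to0$. Taking $E_n$ to be the rejection region of a test shows that if its Type-I error tends to zero, then its Type-II error tends to one.
\end{proof}

\section{Proof of upper bounds}
\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Write $J=J_n$. From $f\le L$, $f\le n$, and~\eqref{eq:L},
\[
\E_\sfQ f\le1,\qquad \E_\sfQ f^2\le\E_\sfQ[Lf]\le J,\qquad \E_\sfP f^2\le nJ.
\]
The kernel $K$ in~\eqref{eq:T} is bounded and integrates to zero in each variable. It satisfies
\begin{equation}
\label{eq:K}
\E_\sfP K\ge J-1,\qquad \E_\sfQ K^2\le J,\qquad \var_\sfP K\le9nJ.
\end{equation}
Indeed, $\E_\sfP K=J-\E_\sfQ f$, because $\sfP$ and $\sfQ$ have the same marginals. Next, $K$ is orthogonal to $f-K$ in $L_2(\sfQ)$, so $\E_\sfQ K^2\le\E_\sfQ f^2$. Finally, $\var_\sfP K\le3(\E_\sfP f^2+\E u^2+\E v^2)$, and $\E u^2,\E v^2\le\E_\sfQ f^2\le J$ by Jensen's inequality.

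Under $\calH_0$, the summands of $T$ have mean zero. They are also uncorrelated, since in the product of two distinct summands some variable occurs only once and can be integrated out. Hence
\[
\E_0T=0,\qquad\var_0T\le mnJ.
\]

Under $\calH_1$, we may take $\pi(j)=j$, because $T$ is symmetric in the $X_i$'s. The data then form $n$ independent blocks: block $i$ is $(X_i,Y_i)$ for $i\le m$, and $X_i$ for $i>m$. The diagonal summands $K(X_j,Y_j)$ are independent of one another. An off-diagonal summand $K(X_i,Y_j)$ vanishes when either block $i$ or block $j$ is integrated out. It therefore has mean zero, and is uncorrelated with every summand that misses one of these two blocks. The only other summand that involves both is $K(X_j,Y_i)$, which is present when $i\le m$. Applying $\var(\xi+\eta)\le2\var\,\xi+2\var\,\eta$ to each such couple and using~\eqref{eq:K}, we get
\[
\E_1T=m\,\E_\sfP K\ge2\tau,\qquad \var_1T\le m\,\var_\sfP K+2mn\,\E_\sfQ K^2\le11\,mnJ.
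\]
By Chebyshev's inequality, the two error probabilities sum to at most $12mnJ/\tau^2$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If neither condition holds, then $I<\infty$ and $\alpha\rho^2<1$, and Corollary~\ref{cor:impossible} rules out strong detection.

If $I=\infty$, then $J_n\uparrow\E_\sfP L=\infty$ by monotone convergence and~\eqref{eq:L}. Theorem~\ref{thm:test} gives $R_n\to0$.

If $\alpha=\rho=1$, fix $\epsilon\in(0,1)$ and choose standardized $g,h$ with $\E_\sfP[g(X)h(Y)]\ge1-\epsilon^3$. Reject $\calH_0$ when $|D|\le\epsilon$, where
\[
D\triangleq\frac1{\sqrt n}\sum_{i=1}^ng(X_i)-\frac1{\sqrt m}\sum_{j=1}^mh(Y_j).
\]
Under $\calH_0$, the two sums are independent, so $D$ converges in law to $\mathcal N(0,2)$ by the CLT. Thus $\Prob_0\{|D|\le\epsilon\}\le\epsilon+o(1)$. Under $\calH_1$,
\[
\E_1D^2=2-2\sqrt{\alpha_n}\,\E_\sfP[g(X)h(Y)]\le2\epsilon^3+o(1),
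\]
so $\Prob_1\{|D|>\epsilon\}\le2\epsilon+o(1)$ by Markov's inequality. Hence $\limsup R_n\le3\epsilon$ for every $\epsilon\in(0,1)$, and $R_n\to0$.
\end{proof}

\section{Discussion and open problems}
\label{sec:discussion}

The proof shows that strong detection at infinite $\chi^2$-information can be read off from two moments of one statistic. The Gaussian limits in~\cite{BH,JWX} remain the tool for a finer question, the limiting power when $R_n\not\to0$, which we have not addressed. We mention three further questions.
\begin{itemize}
\item \textit{Nearly perfect correlation}: Theorem~\ref{thm:general} excludes sequences of laws with $\alpha_n\rho^2\to1$. The functions $g$ and $h$ then vary with $n$, and $D$ may concentrate at zero even under $\calH_0$. What is the exact criterion in this regime?
\item \textit{Running time}: Computing $T$ directly takes $mn$ evaluations of $K$, while the histogram test of~\cite{JWX} takes linear time. Can the threshold in Theorem~\ref{thm:general} be reached in nearly linear time?
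\item \textit{Partial overlap}: If only $k=o(m)$ pairs are matched, as considered in~\cite{EH,JWX}, is the threshold again given by a truncated $\chi^2$-information?
\end{itemize}

\appendix
\section{Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:gauss}}

Removing a rare event before computing a second moment is a standard device; see, e.g.,~\cite{IS}. We use a version that preserves the marginals, so that Corollary~\ref{cor:impossible} still applies.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\alpha_nJ_n\to\infty$, then $J_n\to\infty$ and Theorem~\ref{thm:test} gives $R_n\to0$. Otherwise, pass to a subsequence on which $\alpha_nJ_n\le C$. Then
\[
\delta\triangleq\sfP\{L>n\}\le J_n/n\le C/m.
\]
Let $\nu$ be $\sfP$ conditioned on $\{L>n\}$, with marginals $\nu_X$ and $\nu_Y$, and define
\[
\sfP'\triangleq(\sfP-\delta\nu)+\delta\,\nu_X\otimes\nu_Y.
\]
(If $\delta=0$, take $\sfP'=\sfP$ and omit the terms involving $\nu$.) This is a probability measure with the same marginals as $\sfP$, so it has the same null hypothesis. Let $I'$, $\rho'$, and $\Prob_1'$ be the objects associated with it.

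We first bound $I'$. The measure $\sfP-\delta\nu$ has $\sfQ$-density $L\mathbf 1_{\{L\le n\}}\le f$, whose second moment is at most $J_n$. The densities $\diff\nu_X/\diff\sfP_X$ and $\diff\nu_Y/\diff\sfP_Y$ have mean one and are bounded by $1/\delta$, so each has second moment at most $1/\delta$. The $\sfQ$-density of $\delta\,\nu_X\otimes\nu_Y$ thus has second moment at most one. Therefore $1+I'\le2J_n+2$, and $\alpha_nI'=O(1)$.

Next we bound $\rho'$. For $g=g(X)$ and $h=h(Y)$ standardized under $\sfP$,
\[
\E_\nu(g-h)^2\le(\E_\nu g-\E_\nu h)^2+2\var_\nu g+2\var_\nu h\le2\,\E_{\nu_X\otimes\nu_Y}(g-h)^2.
\]
Hence $\E_\sfP(g-h)^2\le2\,\E_{\sfP'}(g-h)^2$, and taking infima gives $1-\rho\le2(1-\rho')$. It follows that $\sqrt{\alpha_n}\,\rho'\le(1+\sqrt{\alpha_n}\,\rho)/2$, so $\limsup\alpha_n\rho'^2<1$.

Now suppose that $\Prob_0(E_n)\to0$. Corollary~\ref{cor:impossible} gives $\Prob_1'(E_n)\to0$. The laws $\sfP$ and $\sfP'$ can be coupled to agree with probability at least $1-\delta$. Couple the $m$ matched pairs independently in this way, using the same $\pi$ and the same unmatched $X_i$'s. Then
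\[
\Prob_1(E_n)\le\Prob_1'(E_n)+1-(1-\delta)^m\le1-e^{-C}+o(1),
\]
so strong detection is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Under $\sfP$, the vectors $U=(Y+Z)/\sqrt{2+2\sigma}$ and $V=(Y-Z)/\sqrt{2-2\sigma}$ are independent standard Gaussians. With $r=\sqrt{1-\sigma^2}$,
\[
L(X,Y)=\sigma^{-d}e^{(\|Y\|^2-\|Z\|^2)/2}=\sigma^{-d}e^{r\langle U,V\rangle}.
\]
Setting $\theta=\gamma d/2-1$, we get $\alpha_nJ_n=m\,\E\min\{1,n^\theta e^{r\langle U,V\rangle}\}$. We have $\Prob\{\langle U,V\rangle\ge0\}=1/2$. For $s\in(0,1)$, we also have $\min\{1,x\}\le x^s$ and $\E e^{sr\langle U,V\rangle}=(1-s^2r^2)^{-d/2}$. Consequently,
\[
\frac m2\min\{1,n^\theta\}\le\alpha_nJ_n\le m\,n^{s\theta}(1-s^2)^{-d/2}.
\]
If $\beta+\theta>0$, the left side diverges. If $\beta+\theta<0$, the right side tends to zero for a fixed $s$ close to one. Theorem~\ref{thm:general} completes the proof.
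\end{proof}

\end{document}
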